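\documentclass[10pt]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\QCoh}{\mathbf{QCoh}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
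\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\title{Geometric tensor categories over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"appi extended Deligne's intrinsic description of Tannakian categories to the categories of quasi-coherent sheaves on Adams stacks, under the assumption that the ground ring contains $\Q$. We give such a description over every commutative ring. An abelian tensor category generated by objects with duals comes from an Adams stack if and only if each non-zero object with a dual has a highest non-zero exterior power, this power has a dual, and its degree is squared on passing to the tensor square of the object.

The three conditions are independent unless the ground ring is a $\Q$-algebra, in which case the first implies the other two. The main step is an intrinsic characterization of the locally free objects of an arbitrary abelian tensor category.
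\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

Tannaka duality for stacks, which goes back to Lurie \cite{LURIE}, recovers a geometric object from its tensor category of quasi-coherent sheaves. It works particularly well for \emph{Adams stacks}, the quasi-compact \emph{fpqc}-stacks with affine diagonal whose quasi-coherent sheaves are generated by vector bundles. Projective schemes and Tannakian gerbes are examples. Sch\"appi identified the categories which occur by means of the following notion. Here $R$ is a commutative ring, a symmetric monoidal category is \emph{right exact} if it has finite colimits and the tensor product preserves them in each variable, and $\ca{A}$ is \emph{ind-abelian} if $\Ind(\ca{A})$ is abelian.

\begin{dfn}
An essentially small ind-abelian right exact symmetric monoidal $R$-linear category $\ca{A}$ is \emph{weakly Tannakian} if every object is a quotient of an object with a dual and there is a \emph{fiber functor}, that is, a faithful, flat and right exact symmetric strong monoidal functor $\ca{A} \rightarrow \Mod_S$ for some commutative $R$-algebra $S$.
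\end{dfn}

By \cite[Theorem~1.6]{SCH_IND}, these are exactly the categories $\QCoh_{\fp}(Y)$ of finitely presentable quasi-coherent sheaves on Adams stacks $Y$ over $R$. The \emph{description problem} asks for conditions, internal to $\ca{A}$, which are equivalent to the existence of a fiber functor. Deligne solved it for rigid categories over a field of characteristic zero \cite[\S 7]{DELIGNE}, and Sch\"appi generalized his solution as follows \cite[Theorem~1.4]{SCH}. We write $\rk(X)$ for the trace of the identity of $X$, and $I$ for the unit object.

\begin{thm}[Sch\"appi]\label{thm:schaeppi}
Let $R$ be a $\Q$-algebra. An ind-abelian right exact symmetric monoidal $R$-linear category is weakly Tannakian provided that every object is a quotient of an object with a dual, and that every object $X$ with a dual has these properties:
\begin{enumerate}
\item[(a)] $\Lambda^n X=0$ for some $n$;
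\item[(b)] $\rk(X)=0$ only if $X=0$;
\item[(c)] the dual of any epimorphism $X \rightarrow I$ is a monomorphism whose cokernel has a dual.
\end{enumerate}
\end{thm}

This has since been improved in two directions. In \cite{SCH_COLIM}, Sch\"appi removed Condition~(c). He also gave a criterion valid over any ring, but it is phrased in terms of locally free objects and locally split epimorphisms, so it takes the existence of suitable coverings as its input. For \emph{rigid} categories over a \emph{field} of positive characteristic, intrinsic criteria were found by Coulembier \cite[Theorem~B]{COULEMBIER} and by Coulembier, Etingof and Ostrik \cite[Theorem~1.2 and \S 8]{CEO}. These rest on Frobenius functors, and they do not apply to non-rigid categories or in mixed characteristic.

In this paper we solve the description problem over every commutative ring, using exterior powers alone. As in \cite{DELIGNE}, the \emph{exterior power} $\Lambda^n X$ is the image of the antisymmetrizer
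\[
a_n=\sum_{\sigma \in \Sigma_n} \sgn(\sigma)\sigma \colon X^{\otimes n} \rightarrow X^{\otimes n},
\]
which we form in $\Ind(\ca{A})$. Following \cite[\S 4]{CEO}, we write $\ad(X)$ for the supremum of all $n$ with $\Lambda^n X \neq 0$. For a vector bundle, this is the largest value of its rank.

\begin{thm}\label{thm:description}
Let $R$ be any commutative ring, and let $\ca{A}$ be an essentially small ind-abelian right exact symmetric monoidal $R$-linear category. Then $\ca{A}$ is weakly Tannakian if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] Every object is a quotient of an object with a dual.
\item[(ii)] If $X \neq 0$ has a dual, then $\ad(X)$ is finite.
\item[(iii)] If $X \neq 0$ has a dual and $d=\ad(X)$ is finite, then $\Lambda^{d}X$ has a dual.
\item[(iv)] If $X \neq 0$ has a dual, then $\ad(X \otimes X)=\ad(X)^2$.
\end{enumerate}
Moreover, it is enough to require \textup{(iv)} for objects annihilated by a power of a prime.
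\end{thm}

If $R$ is a $\Q$-algebra, then (iii) and (iv) follow from (i) and (ii). Thus Theorem~\ref{thm:description} contains Theorem~\ref{thm:schaeppi}, with both (b) and (c) removed. If $R$ is not a $\Q$-algebra, then none of (ii), (iii), (iv) can be omitted (see \S \ref{section:independence}). In particular, Deligne's condition (ii) suffices for all $R$-linear categories satisfying (i) precisely when $R$ is a $\Q$-algebra.

Theorem~\ref{thm:description} is deduced from a result about a single object. We call $X$ \emph{locally free of rank $d$} if there is a faithfully flat commutative algebra $A$ such that $A \otimes X \cong A^{\oplus d}$ as $A$-modules. We say that an object $M$ has \emph{full support} if $M \otimes B \neq 0$ for every non-zero quotient $B$ of $I$.

\begin{thm}\label{thm:locally_free}
Let $X$ be an object with a dual in an abelian tensor category, and let $d \geq 1$. The following are equivalent.
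\begin{enumerate}
\item[(a)] The object $X$ is locally free of rank $d$.
\item[(b)] We have $\Lambda^{d+1}X=0$, and $\Lambda^{d^n}(X^{\otimes n})$ has full support for all $n \geq 1$.
\item[(c)] We have $\Lambda^{d+1}X=0$, and $\Lambda^{d^n}(X^{\otimes n})$ has full support for infinitely many $n$.
\end{enumerate}
\end{thm}

Deligne and Sch\"appi trivialize an object by splitting off one copy of the unit at a time. To prove that each step is faithfully flat they divide by factorials and by ranks of symmetric powers, which we cannot do. We trivialize $X$ in a single step instead. The resulting algebra is flat as soon as $\Lambda^{d+1}X=0$ and $\rk(X)=d$, because tensor products of the standard representation and its dual generate the representations of $\GL_d$ over $\Z$. A determinant argument then shows that the algebra is faithful.

We borrow two further ideas. Identities are transported from free modules to $X$ by the invariant theory of De~Concini and Procesi \cite{DCP}, as is done over a field in \cite[\S 4]{CEO}. The use of large Steinberg modules to split epimorphisms is taken from Coulembier, Entova-Aizenbud and Heidersdorf \cite[\S 3.3]{CEH}; for $\mathrm{SL}_2$ see also Benson, Etingof and Ostrik \cite{BEO}.

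In \S \ref{section:exterior} we collect the facts about exterior powers that we need. We prove Theorem~\ref{thm:locally_free} in \S \ref{section:locally_free} and Theorem~\ref{thm:description} in \S \ref{section:description}. Special cases and counterexamples are discussed in \S \ref{section:applications}.

\section{Exterior powers in abelian tensor categories}\label{section:exterior}

\subsection{Categorical background and notation}

We use the terminology of \cite{SCH}. A \emph{tensor category} is a locally finitely presentable symmetric monoidal closed $R$-linear category whose finitely presentable objects include $I$ and are closed under tensor products. A \emph{tensor functor} is a symmetric strong monoidal left adjoint. An abelian tensor category is a Grothendieck category. It is \emph{pre-geometric} if it is generated by objects with duals, and \emph{geometric} if in addition it has a faithful exact tensor functor to $\Mod_S$ for some commutative $R$-algebra $S$.

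For a commutative algebra $A$ in $\ca{C}$, we denote the tensor category of $A$-modules by $\ca{C}_A$. It is pre-geometric if $\ca{C}$ is. The algebra $A$ is \emph{flat} if $A \otimes -$ is exact, and \emph{faithfully flat} if this functor is also faithful. Objects with duals are flat, and so are their filtered colimits. The four parts of the next proposition are Proposition~2.8 with Theorem~2.9, Proposition~3.9 with Remark~3.6, Lemma~3.13, and Lemma~5.7 of \cite{SCH}.

\begin{prop}[Sch\"appi]\label{prop:background}
\leavevmode
\begin{enumerate}
\item[(a)] A category $\ca{A}$ is weakly Tannakian if and only if $\Ind(\ca{A})$ is geometric. The geometric categories are the categories $\QCoh(Y)$ for Adams stacks $Y$.
\item[(b)] If $\ca{C}$ is pre-geometric and $w \colon \ca{C} \rightarrow \Mod_S$ is a tensor functor with right adjoint $U$, then $w$ is equivalent to $U(S) \otimes - \colon \ca{C} \rightarrow \ca{C}_{U(S)}$.
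\item[(c)] An abelian tensor category whose unit is a projective generator is equivalent, as a tensor category, to $\Mod_{\End(I)}$.
\item[(d)] In a pre-geometric category, faithfully flat commutative algebras are closed under filtered colimits, hence under arbitrary tensor products.
\end{enumerate}
\end{prop}

We will use the following observation about a quotient $q \colon I \rightarrow B$. If $g \colon M \rightarrow I$ satisfies $qg=0$, then $g \otimes B=0$, since its composite with the epimorphism $M \otimes q$ is $qg$. More generally, let $f \colon M \rightarrow N$ be a morphism whose target has a dual, with transpose $\hat{f} \colon M \otimes N^{\vee} \rightarrow I$. Then $f$ factors through $\hat{f} \otimes N$, so
\begin{equation}\label{eqn:vanishing}
q\hat{f}=0 \quad \text{implies} \quad f \otimes B=0.
\end{equation}

An idempotent $e \in \End(I)$ cuts out a direct summand $eM$ of each object $M$. We have $eM \otimes N=e(M \otimes N)$, and $\Lambda^n(eM)=e\Lambda^n M$ for $n \geq 1$. If $M$ has a dual, then $\rk(eM)=e\rk(M)$. We write $e' \leq e$ if $e'e=e'$.

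\subsection{Relations in tensor powers}

\begin{notation}\label{notation:lattices}
Fix $d \geq 1$. Let $G$ be the group scheme $\GL_d$ over $\Z$, with standard representation $V=\Z^d$. A \emph{lattice} is a representation of $G$ on a finitely generated free abelian group. Let $\ca{M}$ be the full subcategory of lattices consisting of the finite direct sums of tensor products of copies of $V$ and $V^{\vee}$. Base change to a field $k$ is indicated by a subscript. We regard $\Sigma_m$ as a subgroup of $\Sigma_n$ for $m \leq n$, and we let $J_n \subseteq \Z\Sigma_n$ be the two-sided ideal generated by $a_{d+1}$, with $J_n=0$ for $n \leq d$.
\end{notation}

De~Concini and Procesi proved that
\begin{equation}\label{eqn:dcp}
(\Z\Sigma_n/J_n) \otimes k \rightarrow \End_{G_k}(V_k^{\otimes n})
\end{equation}
is bijective for every infinite field $k$ \cite[Theorems~4.1 and~4.2]{DCP}. Since we work with group schemes, both sides commute with field extensions, and the same holds for finite fields.

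For any lattices $M$ and $N$, the subgroup $\Hom_G(M,N)$ of $\Hom_{\Z}(M,N)$ is saturated, because $G$ is flat. Therefore
\begin{equation}\label{eqn:reduction}
\Hom_G(M,N) \otimes \F_p \rightarrow \Hom_{G_{\F_p}}(M_{\F_p},N_{\F_p})
\end{equation}
is injective for every prime $p$. The corresponding map for $\Q$ is bijective.

\begin{lemma}\label{lemma:integral}
The map $\Z\Sigma_n/J_n \rightarrow \End_G(V^{\otimes n})$ is bijective, and \eqref{eqn:reduction} is bijective for all $M,N \in \ca{M}$.
\end{lemma}

\begin{proof}
For $k=\F_p$, the bijection \eqref{eqn:dcp} is the reduction of the first map followed by the injection \eqref{eqn:reduction} for $M=N=V^{\otimes n}$. So both factors are bijective. A map from a finitely generated abelian group to a finitely generated free one which is bijective modulo every prime is bijective. This gives the first claim. By duality, the second claim reduces to $M=V^{\otimes m}$ and $N=V^{\otimes n}$. We have just treated $m=n$. If $m \neq n$, then both sides vanish, as the center of $G$ acts by different characters.
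\end{proof}

\begin{lemma}\label{lemma:identities}
Let $X$ be an object with a dual in an abelian tensor category $\ca{C}$, and assume that $\Lambda^{d+1}X=0$. Let $n \geq 1$ and $N=d^n$.
\begin{enumerate}
\item[(a)] We have $\Lambda^{N+1}(X^{\otimes n})=0$.
\item[(b)] For $g \in \Z\Sigma_n$ we have $a_N \circ g^{\otimes N}=\det(g \,|\, V^{\otimes n}) \, a_N$ on $(X^{\otimes n})^{\otimes N}$.
\item[(c)] The symmetry $s$ of $X^{\otimes d} \otimes X^{\otimes d}$ satisfies $(a_d \otimes a_d) \circ s=a_d \otimes a_d$.
\item[(d)] We have $(\rk(X)-d) \, a_d=0$ on $X^{\otimes d}$.
\item[(e)] If $\rk(X)=d$, then there is an additive symmetric strong monoidal functor $F \colon \ca{M} \rightarrow \ca{C}$ with $F(V)=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:integral}, an element of $\Z\Sigma_m$ which acts as zero on $V^{\otimes m}$ also acts as zero on $X^{\otimes m}$. Each of (a), (b), (c) asserts that a certain element of some $\Z\Sigma_m$ acts as zero, and each is true for $V$.

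For (d), take the partial trace over the last factor of
\[
0=a_{d+1}=(a_d \otimes \id_X) \circ \Bigl(1-\sum_{i=1}^d (i \;\, d+1)\Bigr).
\]
The identity contributes $\rk(X)$, and each transposition contributes $1$.

For (e), let $\ca{B}$ be the free additive symmetric monoidal category on an object $W$ with a dual and with $\rk(W)=d$ (see \cite[\S 10]{DELIGNE_ST}). The group $\ca{B}(W^{\otimes m},W^{\otimes n})$ is $\Z\Sigma_n$ if $m=n$ and zero otherwise, and duality identifies every hom-group between tensor products of $W$ and $W^{\vee}$ with one of these. By Lemma~\ref{lemma:integral}, the functor $\ca{B} \rightarrow \ca{M}$ with $W \mapsto V$ is full and essentially surjective, and its kernel is annihilated by the functor $\ca{B} \rightarrow \ca{C}$ with $W \mapsto X$. The latter therefore factors through $\ca{M}$.
\end{proof}

\begin{lemma}\label{lemma:top_power}
Let $X \neq 0$ be an object with a dual in an abelian tensor category. Assume that $d=\ad(X)$ is finite and that $L=\Lambda^d X$ has a dual. Then $e=\rk(L)$ is a non-zero idempotent, $L=eL$, and $\rk(X)e=de$. Moreover, $\ad(e'X)=d$ for every non-zero idempotent $e' \leq e$.
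\end{lemma}

\begin{proof}
Let $a_d=\iota\pi$ be the factorization through $L$. Since $L$ and $X^{\otimes d}$ are flat, $\iota \otimes \iota$ is a monomorphism. Lemma~\ref{lemma:identities}(c) thus gives $s_{L,L} \circ (\pi \otimes \pi)=\pi \otimes \pi$, and so the symmetry $s_{L,L}$ is the identity. Taking a partial trace we get $\id_L=e \cdot \id_L$, and taking the trace of this we get $e=e^2$. As $L \neq 0$, we have $e \neq 0$. By Lemma~\ref{lemma:identities}(d), the scalar $\rk(X)-d$ annihilates $L$, hence also $\rk(L)$. Finally, $\Lambda^d(e'X)=e'L$ is non-zero because its rank is $e'$.
\end{proof}

\section{Locally free objects}\label{section:locally_free}

\subsection{Overview}
Throughout this section, $\ca{C}$ is an abelian tensor category, $X \in \ca{C}$ has a dual, and we use Notation~\ref{notation:lattices}.

The algebra which trivializes $V$ is the coordinate ring of $G$. We will write it as a filtered colimit of objects of $\ca{M}$ and transport it to $\ca{C}$ along the functor $F$ of Lemma~\ref{lemma:identities}(e). This yields a flat algebra which trivializes $X$, but which may well be zero. It is faithful if $F$ sends surjections $T \rightarrow \Z$ to epimorphisms.

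We therefore have to show that certain quotients $B$ of the unit object vanish. In each case we find an element $\theta \in \Z\Sigma_m$ which acts as zero on $X^{\otimes m} \otimes B$, but has a non-zero fixed vector in $V^{\otimes m}$ or in its reduction modulo a prime. The determinant of $1-\theta$ can then be computed in two ways.

\subsection{Proof of Theorem~\ref{thm:locally_free}}

We need three facts about representations of $G$. The first is proved in \S \ref{section:staircase}, and the other two in \S \ref{section:steinberg}.

\begin{prop}\label{prop:fixed_vector}
For some $m \geq d$, the two-sided ideal of $\Z\Sigma_m$ generated by $a_d$ contains an element which fixes a non-zero vector of $V^{\otimes m}$.
\end{prop}

\begin{prop}\label{prop:idempotent}
Let $f \colon T \rightarrow \Z$ be a surjective morphism in $\ca{M}$, and let $p$ be a prime. Then there are an integer $m \geq 1$ and a morphism $h \colon V^{\otimes m} \rightarrow T \otimes V^{\otimes m}$ in $\ca{M}$ such that $(f \otimes \id) \circ h$ reduces to a non-zero idempotent modulo $p$.
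\end{prop}

\begin{prop}\label{prop:generation}
Every lattice is a quotient of an object of $\ca{M}$.
\end{prop}

The last of these gives the flat algebra.

\begin{prop}\label{prop:flat_algebra}
Let $F \colon \ca{M} \rightarrow \ca{C}$ be an additive symmetric strong monoidal functor with $F(V)=X$. Then there is a flat commutative algebra $A \in \ca{C}$ such that $A \otimes X \cong A^{\oplus d}$ as $A$-modules. If $F$ sends every surjection $T \rightarrow \Z$ to an epimorphism, then $A$ is faithfully flat.
\end{prop}

\begin{proof}
Let $\ca{P}$ be the category of additive presheaves on $\ca{M}$ with the convolution tensor product, and identify $\ca{M}$ with the representable presheaves. These have duals, so $\ca{P}$ is pre-geometric over $\Z$. By the universal property of convolution \cite[Theorem~5.1]{IM_KELLY}, the functor $F$ and the forgetful functor extend to tensor functors $F \colon \ca{P} \rightarrow \ca{C}$ and $w \colon \ca{P} \rightarrow \Mod_{\Z}$. The right adjoint of $w$ sends $\Z$ to the commutative algebra
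\[
\mathcal{O} \in \ca{P}, \qquad \mathcal{O}(T)=\Hom_{\Z}(T,\Z).
\]
Since $w(V)=\Z^d$, Proposition~\ref{prop:background}(b) shows that $\mathcal{O} \otimes V \cong \mathcal{O}^{\oplus d}$ as $\mathcal{O}$-modules. So $A=F(\mathcal{O})$ is a commutative algebra with $A \otimes X \cong A^{\oplus d}$.

Let $\ca{E}$ be the category of elements of $\mathcal{O}$. Its objects are the pairs $(T,\xi)$ with $T \in \ca{M}$ and $\xi \in T^{\vee}$, and a morphism $(T,\xi) \rightarrow (T',\xi')$ is a morphism $g \colon T \rightarrow T'$ in $\ca{M}$ with $\xi' g=\xi$. We claim that $\ca{E}$ is filtered. Direct sums provide cocones on finite sets of objects. Given two parallel morphisms $g_1,g_2 \colon (T,\xi) \rightarrow (T',\xi')$, the element $\xi'$ lies in the lattice
\[
K=\ker\bigl((g_1-g_2)^{\vee} \colon T'^{\vee} \rightarrow T^{\vee}\bigr).
\]
Since $\ca{M}$ is closed under duals, Proposition~\ref{prop:generation} gives a surjection $T''^{\vee} \rightarrow K$ with $T'' \in \ca{M}$. Let $\xi''$ be a preimage of $\xi'$. The dual of $T''^{\vee} \rightarrow T'^{\vee}$ is a morphism $(T',\xi') \rightarrow (T'',\xi'')$ which coequalizes $g_1$ and $g_2$. This proves the claim.

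Thus $\mathcal{O}$ is the filtered colimit of the objects $T$ over $(T,\xi) \in \ca{E}$, and $A$ is the filtered colimit of the objects $F(T)$. These have duals, so $A$ is flat.

The unit of $A$ is the colimit inclusion at $(\Z,\id)$. It is therefore the filtered colimit of the morphisms $F(u) \colon I \rightarrow F(T)$, indexed by all $u \colon (\Z,\id) \rightarrow (T,\xi)$ in $\ca{E}$. For such $u$ we have $\xi u=1$, so $u^{\vee} \colon T^{\vee} \rightarrow \Z$ is surjective. Under the additional hypothesis, $F(u)^{\vee}$ is an epimorphism. For any $M \in \ca{C}$, the internal hom $[-,M]$ sends epimorphisms to monomorphisms, so $F(u) \otimes M \cong [F(u)^{\vee},M]$ is a monomorphism. Passing to the colimit, we find that $M \rightarrow A \otimes M$ is a monomorphism for all $M$. Hence $A \otimes -$ is faithful.
\end{proof}

The hypothesis on supports enters only through the next lemma.

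\begin{lemma}\label{lemma:determinant}
Assume that $X$ satisfies Condition~\textup{(c)} of Theorem~\ref{thm:locally_free}. Let $B$ be a quotient of $I$, and let $\theta \in \Z\Sigma_m$ act as zero on $X^{\otimes m} \otimes B$. If the integer $\delta=\det(1-\theta \,|\, V^{\otimes m})$ annihilates $B$, then $B=0$.
\end{lemma}

\begin{proof}
Choose $n \geq m$ such that $L=\Lambda^N(X^{\otimes n})$ has full support, where $N=d^n$. Let $\pi \colon (X^{\otimes n})^{\otimes N} \rightarrow L$ be the canonical epimorphism, and let $g$ be $1-\theta$, regarded as an element of $\Z\Sigma_n$. By Lemma~\ref{lemma:identities}(b),
\[
\pi \circ g^{\otimes N}=\delta^{d^{n-m}} \pi.
\]
Now tensor with $B$. The right hand side becomes zero. The left hand side becomes $\pi \otimes B$, because $g \otimes B$, and hence $g^{\otimes N} \otimes B$, is the identity. So $L \otimes B=0$, which forces $B=0$.
\end{proof}

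\begin{proof}[Proof of Theorem~\ref{thm:locally_free}]
Assume (a), and let $A$ be a faithfully flat algebra which trivializes $X$. The functor $A \otimes - \colon \ca{C} \rightarrow \ca{C}_A$ is an exact tensor functor, so it preserves exterior powers. Thus $A \otimes \Lambda^{d+1}X=0$ and $A \otimes \Lambda^{d^n}(X^{\otimes n}) \cong A$, and (b) follows by faithfulness. Clearly (b) implies (c).

Assume (c). We first show that $\rk(X)=d$. Let $B$ be the cokernel of the transpose $\hat{a}_d \colon X^{\otimes d} \otimes (X^{\otimes d})^{\vee} \rightarrow I$. By \eqref{eqn:vanishing}, the element $\theta$ of Proposition~\ref{prop:fixed_vector} acts as zero on $X^{\otimes m} \otimes B$. Since $\det(1-\theta \,|\, V^{\otimes m})=0$, Lemma~\ref{lemma:determinant} gives $B=0$. So $\hat{a}_d$ is an epimorphism, and Lemma~\ref{lemma:identities}(d) implies $\rk(X)=d$.

We thus have the functor $F$ of Lemma~\ref{lemma:identities}(e). By Proposition~\ref{prop:flat_algebra}, it remains to show that for every surjection $f \colon T \rightarrow \Z$ in $\ca{M}$, the cokernel $C$ of $F(f)$ is zero.

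Let $p$ be a prime, and choose $h$ as in Proposition~\ref{prop:idempotent}. By Lemma~\ref{lemma:integral}, the endomorphism $(f \otimes \id) \circ h$ of $V^{\otimes m}$ is given by some $\theta \in \Z\Sigma_m$. This element acts on $X^{\otimes m}$ by $(F(f) \otimes \id) \circ F(h)$, so it acts as zero on $X^{\otimes m} \otimes C/pC$ by \eqref{eqn:vanishing}. Its action on $V^{\otimes m}$ is a non-zero idempotent modulo $p$, so $p$ divides $\det(1-\theta \,|\, V^{\otimes m})$. Lemma~\ref{lemma:determinant} now gives $C/pC=0$.

As $p$ was arbitrary, multiplication by any positive integer is an epimorphism on $C$. On the other hand, $f_{\Q}$ splits, since representations of $G_{\Q}$ are semisimple. Clearing denominators, we see that some positive integer $c \colon \Z \rightarrow \Z$ factors through $f$ in $\ca{M}$. Then $c$ annihilates $C$, and so $C=0$.
\end{proof}

\subsection{Constructing a fixed vector}\label{section:staircase}

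Let $m_0=d(d+1)/2$. We index the factors of $V^{\otimes m_0}$ by the boxes $(i,j)$ of the staircase diagram, where $i,j \geq 1$ and $i+j \leq d+1$. Here $i$ is the row and $j$ is the column. A filling of the boxes by numbers in $\{1,\ldots,d\}$ then denotes a tensor product of the standard basis vectors of $V$.

Let $x$ be the filling with $i$ in box $(i,j)$, and $y$ the one with $j$ in box $(i,j)$. Both have weight
\[
\rho=(d,d-1,\ldots,1).
\]
Let $\alpha \in \Z\Sigma_{m_0}$ be the product of the antisymmetrizers of the columns, and $\beta$ the product of those of the rows. The following computation is the staircase case of a classical one for Specht modules (compare \cite[\S 10]{JAMES}).

\begin{lemma}\label{lemma:staircase}
We have $\beta\alpha x=\pm\beta y$ and $\alpha\beta y=\pm\alpha x$.
\end{lemma}

\begin{proof}
The vector $\alpha x$ is a signed sum of all fillings in which each column of length $l$ contains each of $1,\ldots,l$ once. Let $z$ be one of these with $\beta z \neq 0$, so that no row of $z$ has a repeated entry. The entry $1$ occurs $d$ times, hence in every row. This fills the last row, so the $d-1$ entries $2$ occur in each of the first $d-1$ rows, and so on. Thus, for each $t$, the entry $d+1-t$ occurs exactly once in each of the first $t$ rows and in each of the first $t$ columns.

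We show by induction on $t$ that this entry fills the boxes with $i+j=t+1$. The boxes with $i+j \leq t$ are occupied by larger entries, so each of its $t$ boxes has $i+j \geq t+1$. The sum of $i+j$ over these boxes is $t(t+1)$, so equality holds for each. Hence there is only one possible $z$. It does occur in $\alpha x$, and it differs from $y$ by a permutation within each row. This proves the first equation, and the second follows by transposing the diagram.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed_vector}]
The first column has $d$ boxes, so $\alpha$ lies in the two-sided ideal generated by $a_d$. By Lemma~\ref{lemma:staircase}, the element $(\alpha\beta)^2$ fixes $\alpha x \neq 0$.
\end{proof}

\subsection{Tensoring with Steinberg modules}\label{section:steinberg}

Fix a prime $p$ and let $k=\F_p$. In this subsection, a \emph{module} is a finite dimensional representation of $G_k$. For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the module induced from the character $\lambda$ of the lower triangular Borel subgroup, and let $\Delta(\lambda)$ be the Weyl module. Both have the character of the simple $G_{\Q}$-representation of highest weight $\lambda$. A filtration with quotients of the form $\nabla(\lambda)$ is called \emph{good}, and a module is \emph{tilting} if both it and its dual have good filtrations. We use the following standard facts from \cite{JANTZEN}.
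\begin{enumerate}
\item[(T1)] If $M$ and $N$ are tilting, then $\Ext^1_{G_k}(M,N)=0$, and $\Hom_{G_k}(M,N)$ has dimension $\sum_\lambda (M:\Delta(\lambda))(N:\nabla(\lambda))$ (II.4.13).
\item[(T2)] Tilting modules are closed under tensor products, duals and direct summands, and an indecomposable tilting module is determined by its highest weight (II.4.21, II.E.6).
\item[(T3)] For $r \geq 1$, the \emph{Steinberg module} $\St_r=\nabla((p^r-1)\rho)$ is simple (II.3.18--19). Hence it is isomorphic to $\Delta((p^r-1)\rho)$, it is tilting, and its dual is its tensor product with a power of the determinant.
\end{enumerate}
Our $\rho$ differs from half the sum of the positive roots by a multiple of $(1,\ldots,1)$, which does not affect (T3). The first part of the next lemma appears in \cite[\S 3.3]{CEH}.

\begin{lemma}\label{lemma:steinberg}
For every module $M$, the module $\St_r \otimes M$ is tilting for all large $r$. For every $r \geq 1$, the module $\St_r$ is a direct summand of a tensor power of $V_k$.
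\end{lemma}

\begin{proof}
Put $l=p^r-1$. By the tensor identity \cite[I.3.6]{JANTZEN}, the module $\St_r \otimes M$ is induced from a representation of the Borel subgroup whose composition factors are the characters $l\rho+\mu$, with $\mu$ a weight of $M$. For large $r$ these are all dominant, so higher induction vanishes on them by Kempf's theorem \cite[II.4.5]{JANTZEN}. Hence $\St_r \otimes M$ has a good filtration. The same applies to $M^{\vee}$, and the first claim follows from (T3).

For the second claim we use the notation of \S \ref{section:staircase}. The vector $v=\alpha x$ has weight $\rho$ and is fixed by the upper unitriangular subgroup. Let $\varphi$ be the linear form on $V_k^{\otimes m_0}$ which sends $z$ to the coefficient of $y$ in $\beta z$. It is a product of leading minors, one for each row, so it is a morphism of representations of the lower triangular subgroup from $V_k^{\otimes m_0}$ to the character $\rho$. By Lemma~\ref{lemma:staircase} we have $\varphi(v)=\pm 1$. By the universal properties of Weyl modules and induced modules \cite[II.2.13, I.3.4]{JANTZEN}, the vector $v^{\otimes l}$ and the form $\varphi^{\otimes l}$ give morphisms
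\[
\Delta(l\rho) \rightarrow V_k^{\otimes lm_0} \rightarrow \nabla(l\rho)
\]
with non-zero composite. By (T3), the composite is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:idempotent}]
Let $K$ be the kernel of $f_k$, and choose $r$ such that $K \otimes \St_r$ is tilting. By (T1), the sequence
\[
0 \rightarrow K \otimes \St_r \rightarrow T_k \otimes \St_r \rightarrow \St_r \rightarrow 0
\]
splits. Write $\St_r$ as a direct summand of some $V_k^{\otimes m}$. The projector onto this summand then has the form $(f_k \otimes \id) \circ \bar{h}$ for a morphism $\bar{h} \colon V_k^{\otimes m} \rightarrow T_k \otimes V_k^{\otimes m}$. By Lemma~\ref{lemma:integral}, we can lift $\bar{h}$ to $\ca{M}$.
\end{proof}

\begin{lemma}\label{lemma:tilting_lattice}
If $N$ is a lattice such that $N_k$ is tilting, then there is a morphism $T \rightarrow N$ with $T \in \ca{M}$ which is surjective modulo $p$.
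\end{lemma}

\begin{proof}
The exterior powers of $V_k$ and of $V_k^{\vee}$ are tilting. By (T2), the indecomposable tilting module of highest weight $\lambda$ is a direct summand of
\[
(\Lambda^d V_k)^{\otimes \lambda_d} \otimes \bigotimes_{i=1}^{d-1} (\Lambda^i V_k)^{\otimes (\lambda_i-\lambda_{i+1})},
\]
where a negative power of $\Lambda^d V_k$ means a power of $\Lambda^d V_k^{\vee}$. So there is a surjection $T_k \rightarrow N_k$ for some $T \in \ca{M}$. The multiplicities in (T1) are determined by characters, so $\Hom_{G_k}(T_k,N_k)$ has the same dimension as $\Hom_{G_{\Q}}(T_{\Q},N_{\Q})$. This is the rank of $\Hom_G(T,N)$. The injection \eqref{eqn:reduction} is therefore bijective for $T$ and $N$, and our surjection lifts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generation}]
Let $M$ be a lattice, and let $M' \subseteq M$ be the sum of the images of all morphisms from objects of $\ca{M}$. Since $M'$ is finitely generated, it is the image of a single such morphism. It suffices to show that $M'+pM=M$ for every prime $p$.

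Choose $r$ such that $\St_r \otimes M_k$ is tilting, and let $D$ be the Weyl module over $\Z$ of highest weight $(p^r-1)\rho$, so that $D_k \cong \St_r$. Lemma~\ref{lemma:tilting_lattice} gives morphisms $T \rightarrow D^{\vee}$ and $T' \rightarrow D \otimes M$ which are surjective modulo $p$. Then the composite
\[
T \otimes T' \rightarrow D^{\vee} \otimes D \otimes M \rightarrow M
\]
with the evaluation is surjective modulo $p$ as well.
\end{proof}

\section{Geometric categories in arbitrary characteristic}\label{section:description}

\subsection{Proof of Theorem~\ref{thm:description}}

We prove a version of the theorem for tensor categories, which also includes a criterion involving only a set of generators.

\begin{thm}\label{thm:intrinsic}
For a pre-geometric category $\ca{C}$ over any commutative ring, the following are equivalent.
\begin{enumerate}
\item[(a)] The category $\ca{C}$ is geometric.
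\item[(b)] Conditions~\textup{(ii)--(iv)} of Theorem~\ref{thm:description} hold in $\ca{C}$.
\item[(c)] The category $\ca{C}$ is generated by objects with duals, each of which satisfies Condition~\textup{(c)} of Theorem~\ref{thm:locally_free} for some $d \geq 1$.
\end{enumerate}
\end{thm}

Besides Theorem~\ref{thm:locally_free}, we need the following proposition. It is essentially due to Sch\"appi (see \cite[\S 5]{SCH_COLIM} and the proof of \cite[Proposition~5.8]{SCH}), and we include a proof in \S \ref{section:covering}.

\begin{prop}\label{prop:covering}
A pre-geometric category which is generated by locally free objects of finite rank is geometric.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}]
Assume (a), so that $\ca{C} \simeq \QCoh(Y)$ for an Adams stack $Y$. The objects with duals are the vector bundles, and for these $\Lambda^n$ is the usual exterior power. The rank of a vector bundle $X$ is bounded since $Y$ is quasi-compact, and $\ad(X)$ is its maximum. This gives (b). By Theorem~\ref{thm:locally_free} and Proposition~\ref{prop:covering}, (c) implies (a).

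Assume (b). Let $X \neq 0$ have a dual, let $d=\ad(X)$, and let $e=\rk(\Lambda^d X)$ be the idempotent of Lemma~\ref{lemma:top_power}. Let $n$ be a power of $2$. For every non-zero idempotent $e' \leq e$ we have $\ad(e'X)=d$, so repeated use of (iv) gives
\begin{equation}\label{eqn:ad_of_powers}
\ad(e'X^{\otimes n})=d^n.
\end{equation}
In particular, $L_n=\Lambda^{d^n}(eX^{\otimes n})$ is the highest non-zero exterior power of $eX^{\otimes n}$. By (iii) and Lemma~\ref{lemma:top_power}, it has a dual, its rank $e_n \leq e$ is idempotent, and $(e-e_n)L_n=0$. If $e-e_n$ were non-zero, this would contradict \eqref{eqn:ad_of_powers}. So $\rk(L_n)=e$.

Now consider
\[
Z=eX \oplus \bigl((1-e)I\bigr)^{\oplus d}.
\]
We have $\Lambda^{d+1}Z=0$, and $\Lambda^{d^n}(Z^{\otimes n}) \cong L_n \oplus (1-e)I$ has a dual and has rank $1$. An object $L$ of rank $1$ has full support, because $I$ is a retract of $L \otimes L^{\vee}$. Thus $Z$ satisfies Condition~(c) of Theorem~\ref{thm:locally_free}.

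Since $\Lambda^d((1-e)X)=0$, induction on $d$ shows that $X$ is a direct summand of a finite direct sum of objects which satisfy this condition. Such objects therefore generate $\ca{C}$.
\end{proof}

The last assertion of Theorem~\ref{thm:description} comes from comparing $\ad$ with $\rk$.

\begin{lemma}\label{lemma:torsion}
Let $\ca{C}$ be an abelian tensor category which satisfies \textup{(ii)} and \textup{(iii)}, and let $X$ be an object for which \textup{(iv)} fails. Then there is a non-zero idempotent $e'' \in \End(I)$, annihilated by a power of a prime, such that \textup{(iv)} fails for $e''X$.
\end{lemma}

\begin{proof}
Let $d=\ad(X)$ and $e=\rk(\Lambda^d X)$. The object $W=eX \otimes eX$ is non-zero, because $eX$ is a retract of $W \otimes (eX)^{\vee}$. By Lemma~\ref{lemma:identities}(a) and the failure of (iv), the number $c=\ad(W)$ is smaller than $d^2$. Let $e'=\rk(\Lambda^c W)$, a non-zero idempotent with $e' \leq e$. Applying Lemma~\ref{lemma:top_power} to $W$ and to $X$, we get
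\[
ce'=\rk(W)e'=\rk(X)^2e'=d^2e'.
\]
So $e'$ is annihilated by the positive integer $d^2-c$. By the Chinese remainder theorem, some non-zero idempotent $e'' \leq e'$ is annihilated by a prime power. We have $\ad(e''X)=d$ by Lemma~\ref{lemma:top_power}, whereas $\ad(e''X \otimes e''X) \leq c<d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:description}]
The category $\ca{C}=\Ind(\ca{A})$ is an abelian tensor category whose finitely presentable objects are those of $\ca{A}$. In particular, $\ca{A}$ and $\ca{C}$ have the same objects with duals. Condition~(i) is part of the definition of a weakly Tannakian category, and it implies that $\ca{C}$ is pre-geometric. The theorem now follows from Proposition~\ref{prop:background}(a), Theorem~\ref{thm:intrinsic} and Lemma~\ref{lemma:torsion}.
\end{proof}

\begin{rmk}
We do not know whether it is enough to require (iv) for objects annihilated by a prime, rather than by a prime power.
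\end{rmk}

\subsection{Constructing a faithfully flat covering}\label{section:covering}

\begin{proof}[Proof of Proposition~\ref{prop:covering}]
Let $\ca{C}$ be the category in question. For each object in a generating set of locally free objects, choose a faithfully flat algebra which trivializes it. The tensor product $A$ of these algebras is faithfully flat by Proposition~\ref{prop:background}(d), and $\ca{C}_A$ is generated by its unit. Replacing $\ca{C}$ by $\ca{C}_A$, we may assume that $I$ is a generator.

Call a finite family $b_1,\ldots,b_m \in \End(I)$ a \emph{cover} if it defines an epimorphism $I^{\oplus m} \rightarrow I$. Let $I[b_i^{-1}]$ be the colimit of the sequence $I \rightarrow I \rightarrow \cdots$ whose morphisms are all $b_i$. Then $\prod_i I[b_i^{-1}]$ is a flat commutative algebra. We claim that it is faithful if the family is a cover. Suppose that its tensor product with $M$ is zero, and let $u \colon I \rightarrow M$ be any morphism. Since $I$ is finitely presentable, there is an $n$ with $b_i^n u=0$ for all $i$. Tensor powers of epimorphisms are epimorphisms, so the monomials of degree $mn$ in the $b_i$ form a cover. Each of them annihilates $u$, so $u=0$. As $I$ is a generator, we get $M=0$.

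Let $A'$ be the tensor product of these algebras over all covers. It is faithfully flat, it is a generator of $\ca{C}_{A'}$, and every cover generates the unit ideal in the ring $\ca{C}(I,A')$. By Proposition~\ref{prop:background}(c), it only remains to show that $A'$ is projective in $\ca{C}_{A'}$.

Let $q \colon M \rightarrow N$ be an epimorphism of $A'$-modules. We must lift a given morphism $u \colon I \rightarrow N$ of $\ca{C}$ along $q$. The pullback of $q$ along $u$ is an epimorphism onto $I$. Since $I$ is a finitely presentable generator, there are a cover $b_1,\ldots,b_m$ and morphisms $t_i \colon I \rightarrow M$ with $qt_i=b_iu$. Choose $c_i \in \ca{C}(I,A')$ with $\sum c_ib_i=1$. Then $\sum c_it_i$ is a lift of $u$.
\end{proof}

\section{Applications}\label{section:applications}

\subsection{Characteristic zero and mixed characteristic}

In \cite[Remark~5.4]{SCH}, Sch\"appi asks whether the hypotheses of Theorem~\ref{thm:schaeppi} are independent. The first part of the next corollary shows that (b) is redundant, as well as (c). The second part applies, for example, to the recognition of stacks which are flat over $\Z$.

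\begin{cor}
Let $\ca{A}$ be as in Theorem~\ref{thm:description}.
\begin{enumerate}
\item[(a)] If $R$ is a $\Q$-algebra, then $\ca{A}$ is weakly Tannakian if and only if \textup{(i)} and \textup{(ii)} hold.
\item[(b)] If no non-zero idempotent of $\End(I)$ has finite additive order, then $\ca{A}$ is weakly Tannakian if and only if \textup{(i)--(iii)} hold.
\end{enumerate}
\end{cor}

\begin{proof}
Part~(b) follows from Theorem~\ref{thm:description} and Lemma~\ref{lemma:torsion}. Over a $\Q$-algebra, $\Lambda^n X$ is a direct summand of $X^{\otimes n}$. So (iii) is automatic, and (a) follows from (b).
\end{proof}

\subsection{Tannakian categories}

In the rigid case we obtain a numerical criterion which has the same form in every characteristic. It assumes nothing about Frobenius functors; in particular, their exactness is a consequence.

\begin{cor}
Let $k$ be any field, and let $\ca{A}$ be an essentially small rigid abelian symmetric monoidal $k$-linear category with $\End(I)=k$. Then $\ca{A}$ is Tannakian if and only if $\ad(X \otimes X)=\ad(X)^2<\infty$ for all $X \in \ca{A}$.
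\end{cor}

\begin{proof}
The inclusion of $\ca{A}$ in $\Ind(\ca{A})$ is exact, so exterior powers can be formed in $\ca{A}$. Conditions~(i) and (iii) hold because every object has a dual.
\end{proof}

\subsection{Independence of the conditions}\label{section:independence}

Suppose that $R$ is not a $\Q$-algebra, so that it has a residue field $k$ of characteristic $p>0$. Each of the following pre-geometric categories is $k$-linear, hence $R$-linear, and violates exactly one of (ii), (iii), (iv). We use the convention $\infty^2=\infty$.

\begin{example}[Failure of (ii)]
Take the ind-objects in a non-principal ultrapower, indexed by $\mathbb{N}$, of the category of finite dimensional $k$-vector spaces. The ultrapower is rigid abelian, so (iii) holds. The value of $\ad$ on a sequence $(W_i)$ is the limit of $\dim W_i$ along the ultrafilter. Thus (iv) holds, and (ii) fails for $W_i=k^i$.
\end{example}

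\begin{example}[Failure of (iii)]
Let $\ca{R}$ be the category of finite dimensional $k$-linear representations of the cyclic group of order $p$, and let $\ca{C}$ be the category of $k$-linear presheaves on $\ca{R}$ with the convolution tensor product. The unit of $\ca{C}$ is projective. So objects with duals are finitely generated projective, and they are exactly the representable presheaves. For these, $\ad$ is the dimension of the representation. Hence (ii) and (iv) hold.

Let $P$ be the regular representation. If $\Lambda^p P$, formed in $\ca{C}$, had a dual, then its rank would be $1$ by Lemma~\ref{lemma:top_power}. It would also be projective, hence a direct summand of $P^{\otimes p}$. But every such summand is a free representation, and has rank $0$ in $k$.
\end{example}

\begin{example}[Failure of (iv)]
We take the ind-objects in a rigid abelian category, so that (iii) holds and $\ad$ is additive on direct sums \cite[(2.1)]{CEO}.

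For odd $p$, take finite dimensional super vector spaces. On the $n$-th tensor power of the odd line $X$, the antisymmetrizer acts by $n!$. So (ii) holds and $\ad(X)=p-1$, while $\ad(X \otimes X)=1$.

For $p=2$, take Venkatesh's category \cite{VENKATESH} of finite dimensional modules over $k[D]/(D^2)$, with $D$ primitive and with symmetry $v \otimes w \mapsto w \otimes v+Dw \otimes Dv$. Its indecomposable objects are $I$ and the free module $P$ with basis $x$, $y=Dx$. Omitting tensor signs, one computes
\[
a_2(yy)=0, \quad a_4(xxxx)=0, \quad a_4(xxxy)=xyyy+yxyy+yyxy+yyyx.
\]
Hence $\ad(P)=4$, as recorded in \cite[\S 4]{CEO}, and (ii) holds. Since $P \otimes P \cong P \oplus P$, we have $\ad(P \otimes P)=8$.
\end{example}

\begin{rmk}
In Theorem~\ref{thm:locally_free}, no fixed finite set of exponents $n$ is sufficient, even for $d=2$. Let $p$ be odd, and let $L_2$ be the image of the two-dimensional Jordan block in the Verlinde category, the semisimplification of $\ca{R}$. There $\ad$ is the total dimension of the Jordan blocks of size less than $p$ \cite[\S 4]{CEO}. So $\ad(L_2^{\otimes n})=2^n$ for all $n \leq p-2$, but not for $n=p-1$, and $L_2$ is not locally free.
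\end{rmk}

\end{document}
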